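# Strong solutions of multivalued backward SDEs with $L^p$ data, $p\ge 1$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maticiuc and Răşcanu constructed $L^p$-variational solutions, $p>1$, of backward stochastic variational inequalities in $\mathbb R^m$. These solutions satisfy a family of inequalities rather than the equation. We prove that they are strong solutions, with an absolutely continuous reflection term. This follows from an existence and uniqueness theorem that also covers $p=1$ and random, time-dependent maximal monotone operators of arbitrary growth. For $p>1$ the only moment hypothesis concerns the terminal value and the generator at the origin.

## 1. Introduction

Consider in $\mathbb R^m$ the equation
$$-dY_t+\partial\varphi(Y_t)dt+\partial\psi(Y_t)dA_t\ni F(t,Y_t,Z_t)dt+G(t,Y_t)dA_t-Z_tdB_t,\qquad Y_\tau=\eta,\tag{1}$$
where $\varphi,\psi$ are convex and $A$ is a continuous increasing process. A solution is *strong* if the multivalued terms are given by integrable selections and the equation holds.

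**Best previous results.**

- For $A=0$ and square-integrable data, strong solutions are due to Pardoux and Răşcanu [PR98]. They were obtained for $p\ge2$ in [MRZ] (with $A=0$) and [MR15] (for (1), in Hilbert space). These results need integrability of $\varphi(\eta)$ and further structural or moment conditions.
- For $p>1$, Maticiuc and Răşcanu [MR21, Theorems 5.5 and 5.6] obtain a unique *variational* solution. They explain that the quadratic estimate on the Yosida approximations, which they call essential for a strong solution, is unavailable for $p<2$. The case $p=1$ is announced as future work in [Ra] and is not covered by those theorems.
- For multidimensional maximal monotone operators that are not subdifferentials, the results I know assume $L^2$ data and linear growth of the operator; see [GQ, §2.4]. There are $L^2$ results for moving domains [KRS, EOO], a different problem from ours.
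- Without a multivalued term, the $L^p$ theory, $p\ge1$, is due to Briand et al. [BDHPS]. Its weighted extensions are due to Li and Fan [LF] and Zhang, Li, Hu and Fan [ZLHF].

**What is new.**

1. The variational solutions of [MR21] are strong for every $p>1$, on finite and infinite horizons.
2. We remove the following hypotheses of [MR21]:
   - the exponential moments of $A$ and of the monotonicity and Lipschitz coefficients;
   - the moment and domination conditions on the local bounds of $F$ and $G$;
   - the finiteness of $\varphi(\eta)+\psi(\eta)$;
   - on a random horizon with $p<2$, the requirement that the potential vanish at $\eta$.
3. No compatibility condition is needed when $\operatorname{dom}\varphi$ and $\operatorname{dom}\psi$ have the same closure.
4. We obtain strong solutions for $p=1$.
5. Subdifferentials may be replaced by general maximal monotone operators, with no growth or interior condition.

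**Method.** We regularize the operator and the generator together, so that the approximations stay in a fixed convex set. An $L^1$ bound of Cépa's type [Ce] then gives convergence. The singular part of the limiting drift is both normal and tangent to the set, so it vanishes.

The deterministic ancestor of our theorem is the result of Bénilan and Brézis that weak solutions are strong in finite dimension [Br, Ch. III]. The tangency argument is related to viability theory [BQR] and to the scalar local-time argument of [EK].

## 2. Results

Let $B$ be a $d$-dimensional Brownian motion with its augmented filtration, and write $\mathbb E_\sigma=\mathbb E[\,\cdot\,|\mathcal F_\sigma]$. Let $\tau\le\infty$ be a stopping time. Let $Q$ be continuous, adapted and increasing, with $Q_0=0$ and $dt=\alpha_tdQ_t$.

Processes are stopped at $\tau$, and integrands vanish after $\tau$. Unless specified, "a.e." refers to $d\mathbb P\,dQ$. We study
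$$Y_t+\int_t^\tau U_sdQ_s=\eta+\int_t^\tau H(s,Y_s,Z_s)dQ_s-\int_t^\tau Z_sdB_s,\qquad U_s\in\Gamma_s(Y_s)\ \text{a.e.}\tag{2}$$
A **strong solution** is a progressive triple $(Y,Z,U)$ satisfying (2), with $Y$ continuous on $[0,\tau]$ and
$$\int_0^\tau|Z|^2dt+\int_0^\tau\big(|U|+|H(t,Y,Z)|\big)dQ<\infty\quad\text{a.s.}$$

Put $\Sigma_{t,z}=\Gamma_t-H(t,\cdot,z)$. Let $\Gamma_t^\circ(x)$ be the element of least norm of $\Gamma_t(x)$, with $|\Gamma_t^\circ(x)|=\infty$ if this set is empty.

**(H1)** Each $\Gamma_t(\omega)$ is maximal monotone on $\mathbb R^m$, $0\in\Gamma_t(0)$, and $(I+\Gamma_t)^{-1}x$ is progressive for each $x$.

**(H2)** $H$ is progressive, and continuous in $(y,z)$. There are progressive processes $\mu$ (real) and $\ell\ge0$ with
$$\langle y-y',H(t,y,z)-H(t,y',z)\rangle\le\mu_t|y-y'|^2,\qquad |H(t,y,z)-H(t,y,z')|\le\alpha_t\ell_t|z-z'|.$$

**(H3)** There is a closed convex set $D\ni0$ such that $(I+h\Sigma_{t,z})^{-1}D\subset D$ for all $z$ and all $h>0$ with $h\mu_t<1$.

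**(H4)** There is a countable dense set $S\subset D$ such that, for all $x\in S$ and $\rho>0$,
$$\int_0^\tau\ell^2dt+\int_0^\tau\Big(|\mu_t|+|\Gamma_t^\circ(x)|+\sup_{|y|\le\rho}|H(t,y,0)|\Big)dQ_t<\infty\quad\text{a.s.}$$

Pointwise hypotheses may fail on a progressive null set, since we can set $\Gamma,H,\mu$ equal to zero there. In the same way we may assume that $S\subset\operatorname{dom}\Gamma_t$ everywhere.

Condition (H3) is automatic if $\operatorname{dom}\Gamma_t\subset D$. In particular, if $\tau<\infty$ a.s., then *every* fixed maximal monotone operator is admissible. One translates its graph so that $0\in\Gamma(0)$ and takes $D=\overline{\operatorname{dom}\Gamma}$.

For $p>1$ and $\lambda\in(0,1)$, set $n_p=(p-1)\wedge1$ and
$$M_t=\int_0^t\mu\,dQ,\qquad L_t=\int_0^t\ell^2ds,\qquad V=M+\frac{L}{2n_p\lambda}.$$
Set also
$$\Xi^V=e^{V_\tau}|\eta|+\int_0^\tau e^{V_t}|H(t,0,0)|dQ_t,$$
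and define $\Xi^M$ in the same way with $M$ in place of $V$.

**Theorem 1.** Assume (H1)–(H4), and let $\eta$ be $\mathcal F_\tau$-measurable and $D$-valued.

**(a)** If $p>1$ and $\Xi^V\in L^p$, then (2) has a unique strong solution with $\sup e^V|Y|\in L^p$. It is $D$-valued, and
$$\mathbb E\Big[\sup_te^{pV_t}|Y_t|^p+\Big(\int_0^\tau e^{2V}\big(|Z|^2dt+\langle Y,U\rangle dQ\big)\Big)^{p/2}\Big]\le C_{p,\lambda}\,\mathbb E(\Xi^V)^p.\tag{3}$$

**(b)** Suppose $\Xi^M\in L^1$. Suppose also that, for some $b\in(0,1)$ and progressive $\chi,g\ge0$,
$$e^{M_t}|H(t,y,z)-H(t,y,0)|\le\alpha_t\chi_t\big(g_t+e^{M_t}|y|+e^{M_t}|z|\big)^b,\tag{4}$$
where $\mathbb E\int_0^\tau g\,dt<\infty$ and $\int_0^\tau(\ell^2+\chi+\chi^{1/(1-b)})dt$ is bounded. Then (2) has a unique strong solution with $e^M|Y|$ of class (D). It is $D$-valued.

Condition (4) is a weighted form of the usual sublinearity assumption for $L^1$ data [BDHPS, LF]. If $H$ does not depend on $z$, it holds with $\ell=\chi=g=0$. For $\Gamma=0$, part (a) recovers the existence theorem of [ZLHF].

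The next theorem allows the integrals in (H4) to diverge at infinity.

**Theorem 2.** Let $p>1$. Assume (H1)–(H3), and (H4) on $[0,\tau\wedge T]$ for each $T<\infty$. Let $\eta\in L^1(\mathcal F_\tau)$ be $D$-valued, and write $\xi_t=\mathbb E_t\eta=\xi_0+\int_0^t\zeta\,dB$. Let $\vartheta\ge0$ be progressive, with $\langle u,\xi_t-y\rangle\le\vartheta_t$ whenever $u\in\Gamma_t(y)$. Suppose that
$$\Xi:=\sup_te^{V_t}|\xi_t|+\int_0^\tau e^V|H(t,0,0)|dQ\in L^p,\qquad \int_0^\tau\big(e^{2V}\vartheta+e^V|H(t,\xi,\zeta)|\big)dQ<\infty\ \text{ a.s.}\tag{5}$$
Then there is a unique triple that is a strong solution on every $[0,\tau\wedge T]$, with terminal value $Y_{\tau\wedge T}$, and satisfies
$$\sup e^V|Y|\in L^p,\qquad e^{V_t}|Y_t-\xi_t|\to0\ \text{ in probability as }t\to\infty.$$
It is $D$-valued and satisfies (3) with $\Xi$ in place of $\Xi^V$.

We now return to (1), with the following standing assumptions.

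- $\varphi,\psi:\mathbb R^m\to[0,\infty]$ are convex and lower semicontinuous, and vanish at $0$.
- $A$ is continuous, adapted and increasing, with $A_0=0$.
- $F,G$ are progressive and continuous in $(y,z)$. They satisfy the first inequality of (H2) with coefficients $\mu^F,\mu^G$, and $F$ is $\ell_t$-Lipschitz in $z$.
- For all $T,\rho<\infty$, almost surely,
$$\int_0^T\Big(|\mu^F|+\ell^2+\sup_{|y|\le\rho}|F(t,y,0)|\Big)dt+\int_0^T\Big(|\mu^G|+\sup_{|y|\le\rho}|G(t,y)|\Big)dA<\infty.\tag{6}$$

With the convention $0\cdot\infty=0$, put
$$Q_t=t+A_t,\qquad \Psi_t=\alpha_t\varphi+(1-\alpha_t)\psi,\qquad\Gamma_t=\partial\Psi_t,\qquad H=\alpha F+(1-\alpha)G,$$
$$\mu=\alpha\mu^F+(1-\alpha)\mu^G,\qquad D=\overline{\operatorname{dom}\varphi\cap\operatorname{dom}\psi}.$$
Then $V$ is the weight used in [MR21]. Let $\varphi_\delta,\psi_\delta$ denote the Moreau–Yosida regularizations.

**Theorem 3.** Assume **one** of the following conditions.

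- **(E)** $\overline{\operatorname{dom}\varphi}=\overline{\operatorname{dom}\psi}$.
- **(C)** The compatibility condition $(\mathrm A_7)$ of [MR21] holds: for all $\delta>0$, pointwise,
$$\langle\nabla\varphi_\delta,\nabla\psi_\delta\rangle\ge0,\qquad\langle\nabla\varphi_\delta,G\rangle\le|\nabla\psi_\delta||G|,\qquad\langle\nabla\psi_\delta,F\rangle\le|\nabla\varphi_\delta||F|.$$

Then:

**(i)** (H1)–(H3) hold, and (H4) holds on every a.s. finite horizon. Thus Theorem 1 applies when $\tau<\infty$ a.s., and Theorem 2 applies for any $\tau$, with $\vartheta_t=\Psi_t(\xi_t)$.

**(ii)** The solution satisfies $U\,dQ=U^1dt+U^2dA$ for progressive processes with $U^1\in\partial\varphi(Y)$ $dt$-a.e. and $U^2\in\partial\psi(Y)$ $dA$-a.e. Moreover $\int_0^T(|U^1|dt+|U^2|dA)<\infty$ a.s. for all $T<\infty$.

**(iii)** Under the hypotheses of Theorem 5.5 or Theorem 5.6 of [MR21], the $L^p$-variational solution is this strong solution.

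For arbitrary $\varphi,\psi$, condition (E) holds after adding the convex indicator of $D$ to both. So compatibility is needed only to avoid an extra reflection at the boundary of $D$. Two examples show the limits of the statement.

*Some condition like (E) or (C) is necessary.* Take $m=1$, $\tau=2$, $\eta=0$, $A_t=t\wedge1$, $F=-1$, $G=0$ and $\varphi=0$, and let $\psi$ be the convex indicator of $[0,\infty)$. A solution of class (D) would have $Y_1=-1$ and $Y_t\ge0$ for a.e. $t<1$. This contradicts continuity.

*The time integrability of $U$ cannot be improved.* Let $\varphi=\psi$ be that same indicator. Take $\tau=1$, $A=0$, $G=0$, $\eta=0$ and $F=-f(t)$, with any $0\le f\in L^1(0,1)$. The solution is $(0,0,-f)$. Hence $U$ need not be square integrable, even under the hypotheses of [MR21, Theorem 5.5].

## 3. Preliminaries

### Monotone operators

We use standard facts from [Br, Ch. II]. The operator $\Sigma_{t,z}+\mu_tI$ is maximal monotone, being the sum of $\Gamma_t$ and a continuous monotone map. Hence $\Sigma_{t,z}$ has closed graph. For $h>0$ with $h\mu_t<1$, its resolvent $(I+h\Sigma_{t,z})^{-1}$ is everywhere defined and $(1-h\mu_t)^{-1}$-Lipschitz.

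The resolvent is progressive when $h$ and $z$ are. Indeed, its value at $x$ is the unique zero of the Carathéodory map
$$y\mapsto y-(I+\Gamma_t)^{-1}\big(y+H(t,y,z)+(x-y)/h\big).$$
Similarly $\Gamma_t^\circ(x)$ is progressive, as the limit of the Yosida approximations. For $x\in S$ put
$$v_t(x,z)=\Gamma_t^\circ(x)-H(t,x,z)\in\Sigma_{t,z}(x).$$
For $w\in\Sigma_{t,z}(y)$ and $w'\in\Sigma_{t,z'}(y')$, (H2) gives
$$-\langle y-y',w-w'\rangle\le\mu_t|y-y'|^2+\alpha_t\ell_t|y-y'||z-z'|.\tag{7}$$

The affine hull of $S$ is $\operatorname{span}D$. Fix a finite set $S_0\subset S$ whose convex hull contains a closed ball of $\operatorname{span}D$, with center $a$ and radius $r>0$. For $w\in\Sigma_{t,z}(y)\cap\operatorname{span}D$ we have $r|w|\le\max_{x\in S_0}\langle x-a,w\rangle$. By (7),
$$r|w|\le\langle y-a,w\rangle+\max_{x\in S_0}\big(|y-x||v_t(x,z)|+|\mu_t||y-x|^2\big).\tag{8}$$

### A priori estimates

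**Lemma 4.** Let $\sigma\le\theta$ be stopping times, and let $dX=dK+R\,dB$ on $[0,\theta]$. Let $K,\hat V,N,P,\Pi$ be continuous adapted processes of finite variation on $[0,\theta]$, with $N,P,\Pi$ increasing. Suppose that
$$d\Pi-\langle X,dK\rangle\le dP+|X|dN+|X|^2d\hat V+\tfrac\gamma2|R|^2dt.\tag{9}$$
Taking suprema and integrals over $[\sigma,\theta]$, put
$$X^*=\sup e^{\hat V}|X|,\qquad R^*=\Big(\int e^{2\hat V}(|R|^2dt+d\Pi)\Big)^{1/2},\qquad\Delta=\Big(\int e^{2\hat V}dP\Big)^{1/2}+\int e^{\hat V}dN.$$

**(a)** If $\gamma<1$ and $q>0$, then $\mathbb E(R^*)^q\le C_{q,\gamma}\mathbb E[(X^*)^q+\Delta^q]$.

**(b)** Let $p>1$, $\gamma<n_p$ and $X^*\in L^p$, with $P=0$ if $p<2$. Then
$$\mathbb E_\sigma[(X^*)^p+(R^*)^p]\le C_{p,\gamma}\mathbb E_\sigma\big[e^{p\hat V_\theta}|X_\theta|^p+\Delta^p\big].$$

**(c)** If $\gamma=0$, $P=0$ and $e^{\hat V}|X|$ is of class (D), then
$$e^{\hat V_\sigma}|X_\sigma|\le\mathbb E_\sigma\big[e^{\hat V_\theta}|X_\theta|+\Delta\big].$$

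*Proof.* Parts (a) and (b) are [PR14, Proposition 6.80], reproduced in the appendix of [MR21]. Infinite stopping times are handled by stopping at $T$ and letting $T\to\infty$.

For (c), Itô's formula shows that $(e^{2\hat V}|X|^2+\delta)^{1/2}+\int_0^\cdot e^{\hat V}dN$ is a local submartingale. Remove the localization using class (D) and monotone convergence, and let $\delta\to0$. ∎

Terms of (9) that we do not mention are taken to be zero. We will often combine (7) with
$$\mu|X|^2dQ+\ell|X||R|dt\le|X|^2dV+\tfrac{n_p\lambda}2|R|^2dt.\tag{10}$$

Finally, let $X\ge0$ be continuous and adapted, with $\mathbb EX_\sigma\le c$ for all stopping times $\sigma$. Then $\mathbb P(\sup X>x)\le c/x$, and so
$$\mathbb E\sup X^s\le c^s/(1-s),\qquad 0<s<1.\tag{11}$$

## 4. Limits of solutions are strong solutions

For $y\in D$, let $T_D(y)$ be the tangent cone, that is, the closure of $\bigcup_{h>0}h^{-1}(D-y)$. By convexity,
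$$\operatorname{dist}(w,T_D(y))=\lim_{h\downarrow0}h^{-1}\operatorname{dist}(y+hw,D).$$
In particular, this distance is a Borel function of $(y,w)$.

**Lemma 5 (the drift is tangent).** Let $X=X_0+K+\int R\,dB$ be a continuous $D$-valued semimartingale. Let $\Lambda$ be continuous, adapted and strictly increasing, with $\Lambda_0=0$ and $\Lambda_t\ge t$. Suppose $dK=k\,d\Lambda$ with $k$ bounded and progressive. Then $k_t\in T_D(X_t)$ for $d\mathbb P\,d\Lambda$-a.e. $(\omega,t)$.

*Proof.* By stopping $X$, we may assume that $\int R\,dB$ is a square-integrable martingale. The times $\sigma_u=\Lambda^{-1}(u)$ are bounded stopping times, and $\hat k_u=k_{\sigma_u}$ is $\mathcal F_{\sigma_u}$-measurable. Optional sampling and the convexity of $D$ give
$$X_{\sigma_u}+\mathbb E_{\sigma_u}\int_u^{u+h}\hat k_s\,ds=\mathbb E_{\sigma_u}X_{\sigma_{u+h}}\in D.$$
Thus $h^{-1}\mathbb E_{\sigma_u}\int_u^{u+h}\hat k_sds\in T_D(X_{\sigma_u})$. For every $n$, therefore,
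$$\mathbb E\int_0^n\operatorname{dist}\big(\hat k_u,T_D(X_{\sigma_u})\big)du\le\mathbb E\int_0^n\frac1h\int_u^{u+h}|\hat k_s-\hat k_u|\,ds\,du.$$
The right side tends to $0$ as $h\downarrow0$, by Lebesgue differentiation and bounded convergence. The substitution $u=\Lambda_t$ finishes the proof. ∎

**Lemma 6 (identification).** Fix $(\omega,t,z)$, and write $\Sigma=\Sigma_{t,z}$, $\mu=\mu_t$ and $v(x)=v_t(x,z)$. Suppose that $y\in D$, $w\in T_D(y)$, and
$$\langle y-x,w-v(x)\rangle\ge-\mu|y-x|^2\quad\text{for all }x\in S.$$
Then $w\in\Sigma(y)$.

*Proof.* We first show that
$$\langle y-y',w-w'\rangle\ge-\mu|y-y'|^2\qquad\text{for all }y'\in D,\ w'\in\Sigma(y').\tag{12}$$
For this step we may take $\mu=0$, after replacing $\Sigma,w,v(x)$ by $\Sigma+\mu I$, $w+\mu y$, $v(x)+\mu x$. Let $c=(y+y')/2$. Adding the monotonicity inequalities for $y$ and $y'$ gives
$$\langle y-x,w\rangle+\langle y'-x,w'\rangle\ge2\langle c-x,v(x)\rangle,\qquad x\in S.\tag{13}$$

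For $0<s<1$, the set $(1-s)c+s\operatorname{conv}S_0\subset D$ has nonempty interior in $\operatorname{span}D$. It therefore contains a point $x_s=(1-s)c+sa_s$ of $S$, with $a_s\in\operatorname{conv}S_0$. By monotonicity,
$$\langle c-x_s,v(x_s)\rangle=\frac s{1-s}\langle x_s-a_s,v(x_s)\rangle\ge\frac s{1-s}\min_{x\in S_0}\langle x_s-x,v(x)\rangle.$$
As $s\to0$, the right side tends to $0$ and $x_s\to c$. So (13) gives (12).

Now let $\mu$ be general. Since $w\in T_D(y)$, there are $u_h\to w$ with $y+hu_h\in D$. For small $h$, (H3) gives $y_h\in D$ and $w_h\in\Sigma(y_h)$ with $y_h+hw_h=y+hu_h$. Substituting $y-y_h=h(w_h-u_h)$ in (12) yields
$$(1-h\mu)|w_h-u_h|^2\le\langle w_h-u_h,w-u_h\rangle.$$
Hence $w_h\to w$ and $y_h\to y$. The graph of $\Sigma$ is closed, so $w\in\Sigma(y)$. ∎

**Proposition 7 (closure).** Assume (H1)–(H4) on $[0,\theta]$. Let $Y^n$ be continuous and $D$-valued, with
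$$dY^n=W^ndQ+Z^ndB,\qquad\int_0^\theta\big(|W^n|dQ+|Z^n|^2dt\big)<\infty,\qquad W^n_t\in\Sigma_{t,Z_t^n}(\tilde Y^n_t)\ \text{a.e.},$$
where $\tilde Y^n$ is progressive and $|\tilde Y^n-Y^n|\le\epsilon_n$ for constants $\epsilon_n\to0$. Suppose that
$$\sup_{t\le\theta}|Y_t^n-Y_t|+\int_0^\theta|Z^n-Z|^2dt\to0\quad\text{in probability.}\tag{14}$$
Then there is $U$ such that $(Y,Z,U)$ is a strong solution on $[0,\theta]$ with terminal value $Y_\theta$.

*Proof.* **Bounded variation.** Put $K^n=\int_0^\cdot W^ndQ$ and $K=Y-Y_0-\int_0^\cdot Z\,dB$. By Itô's formula,
$$2\int_0^\theta\langle Y^n-a,dK^n\rangle=|Y^n_\theta-a|^2-|Y_0^n-a|^2-\int_0^\theta|Z^n|^2dt-2\int_0^\theta\langle Y^n-a,Z^ndB\rangle,$$
and the right side converges in probability. Pass to a subsequence along which this convergence, (14), and the uniform convergence $K^n\to K$ all hold almost surely.

Since $Y^n$ takes values in $\operatorname{span}D$, so does $W^n$ a.e. By (8),
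$$(r-\epsilon_n)\int_0^\theta|W^n|dQ\le\int_0^\theta\langle Y^n-a,dK^n\rangle+\sum_{x\in S_0}\int_0^\theta\big(|\tilde Y^n-x||v_t(x,Z^n)|+|\mu||\tilde Y^n-x|^2\big)dQ.$$
By (H2) and (H4), the right side is a.s. bounded in $n$. So the total variations of the $K^n$ are a.s. bounded, and $K$ has finite variation.

For $x\in S$, (7) gives
$$\langle\tilde Y^n-x,\,dK^n-v_t(x,Z)dQ\rangle\ge-\mu|\tilde Y^n-x|^2dQ-\ell|\tilde Y^n-x||Z^n-Z|dt.$$
Integrate over an interval and pass to the limit, using uniform convergence and the Helly–Bray theorem. We obtain the inequality of measures
$$\langle Y-x,\,dK-v_t(x,Z)dQ\rangle\ge-\mu|Y-x|^2dQ.\tag{15}$$

**Absolute continuity.** Stop $Y$ at $\theta$, and let $\Lambda_t=t+Q_t+\operatorname{Var}_{[0,t]}K$. Choose progressive densities with $dK=k\,d\Lambda$ and $dQ=q\,d\Lambda$, where $|k|\le1$ and $q\ge0$. By Lemma 5 and (15), $d\mathbb P\,d\Lambda$-a.e. on $[0,\theta]$,
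$$k\in T_D(Y),\qquad\langle Y-x,\,k-q\,v_t(x,Z)\rangle\ge-q\mu|Y-x|^2\quad\text{for all }x\in S.$$

Where $q=0$, density of $S$ gives $\langle k,x-Y\rangle\le0$ for all $x\in D$. Hence $\langle k,w\rangle\le0$ for all $w\in T_D(Y)$, and taking $w=k$ gives $k=0$.

Therefore $dK=W\,dQ$ with $W=\mathbf 1_{\{q>0\}}k/q$, and $\int_0^\theta|W|dQ<\infty$. Where $q>0$, Lemma 6 gives $W\in\Sigma_{t,Z}(Y)$. Put $U=W+H(t,Y,Z)$. It is pathwise integrable by (H2) and (H4). ∎

## 5. Proof of Theorem 1

### Step 1. Bounded data, no dependence on $z$

Assume $\ell=0$, and omit $z$ from the notation. Enumerate $S=\{x_i\}$, and choose constants $c_i\ge1$ with
$$\mathbb P\Big(\int_0^\tau|v_t(x_i)|dQ>2^{-i}c_i\Big)\le2^{-i}.$$
Define
$$\kappa_t=e^{-Q_t}+|\mu_t|+|H(t,0)|+\sum_ic_i^{-1}|v_t(x_i)|,\qquad\bar Q_t=\int_0^t\kappa\,dQ.$$
By (H4) and Borel–Cantelli, $\bar Q_\tau<\infty$ a.s. After modifying the coefficients on a null set, $0<\kappa<\infty$ everywhere.

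Let $\theta\le\tau$ be a stopping time with $\bar Q_\theta\le n$. Let $\eta'$ be bounded, $\mathcal F_\theta$-measurable and $D$-valued. We construct a bounded $D$-valued strong solution on $[0,\theta]$ with terminal value $\eta'$.

**Approximation.** For $0<\varepsilon\le1/2$, set
$$J_t^\varepsilon=\big(I+\varepsilon\kappa_t^{-1}\Sigma_t\big)^{-1}.$$
This map sends $D$ into $D$ and has Lipschitz constant at most $(1-\varepsilon)^{-1}\le2$. Consider the equation
$$Y_t=\mathbb E_t\Big[e^{-(\bar Q_\theta-\bar Q_t)/\varepsilon}\eta'+\int_t^\theta\varepsilon^{-1}e^{-(\bar Q_s-\bar Q_t)/\varepsilon}J_s^\varepsilon(Y_s)\,d\bar Q_s\Big],\qquad t\le\theta.$$
The weights on the right have total mass one. So the right side defines a map of the set of bounded, continuous, adapted, $D$-valued processes into itself. In the norm $\|\sup_te^{3\bar Q_t/\varepsilon}|Y_t|\|_\infty$, its Lipschitz constant is at most $2\int_0^\infty e^{-4s}ds=1/2$.

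Let $Y^\varepsilon$ be its fixed point, and put $\tilde Y^\varepsilon=J^\varepsilon(Y^\varepsilon)$. Martingale representation gives $Z^\varepsilon$, with $\mathbb E\int_0^\theta|Z^\varepsilon|^2dt<\infty$, such that
$$dY^\varepsilon=W^\varepsilon dQ+Z^\varepsilon dB,\qquad Y_\theta^\varepsilon=\eta',\qquad W^\varepsilon=\frac\kappa\varepsilon(Y^\varepsilon-\tilde Y^\varepsilon)\in\Sigma_t(\tilde Y^\varepsilon).$$

**Uniform bound.** Since $J_t^\varepsilon(-\varepsilon H(t,0)/\kappa_t)=0$, we have $|J_t^\varepsilon y|\le(|y|+\varepsilon)/(1-\varepsilon)$. Hence
$$-\langle Y^\varepsilon,W^\varepsilon\rangle dQ\le2|Y^\varepsilon|(1+|Y^\varepsilon|)d\bar Q.$$
Lemma 4(c) gives $|Y^\varepsilon|\le\rho:=e^{2n}(\|\eta'\|_\infty+1)$.

**Distance to the resolvent.** Since $x_i=J_t^\varepsilon(x_i+\varepsilon v_t(x_i)/\kappa_t)$, we have $|J_t^\varepsilon y-y|\le3|y-x_i|+2\varepsilon c_i$ for every $i$. Therefore
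$$|\tilde Y^\varepsilon-Y^\varepsilon|\le\epsilon(\varepsilon):=\sup_{y\in D,\,|y|\le\rho}\ \inf_i\big(3|y-x_i|+2\varepsilon c_i\big).$$
The number $\epsilon(\varepsilon)$ is deterministic. It tends to $0$ with $\varepsilon$, because the compact set $D\cap\{|y|\le\rho\}$ has arbitrarily fine finite nets in $S$.

**An $L^1$ bound.** Itô's formula gives $2\mathbb E\int_0^\theta\langle Y^\varepsilon-a,W^\varepsilon\rangle dQ\le\mathbb E|\eta'-a|^2$. By (8),
$$(r-\epsilon(\varepsilon))|W^\varepsilon|\le\langle Y^\varepsilon-a,W^\varepsilon\rangle+C\kappa,$$
with $C$ independent of $\varepsilon$. Thus $\mathbb E\int_0^\theta|W^\varepsilon|dQ$ is bounded for small $\varepsilon$.

**Convergence.** Let $X=Y^\varepsilon-Y^\delta$ and $\bar\epsilon=\epsilon(\varepsilon)+\epsilon(\delta)$. Applying (7) at $\tilde Y^\varepsilon$ and $\tilde Y^\delta$ gives
$$-\langle X,W^\varepsilon-W^\delta\rangle dQ\le2|X|^2d\bar Q+dP,\qquad dP=2\bar\epsilon^{\,2}d\bar Q+\bar\epsilon\,(|W^\varepsilon|+|W^\delta|)dQ.$$
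Lemma 4(b) with $p=2$ yields
$$\mathbb E\sup|X|^2+\mathbb E\int_0^\theta|Z^\varepsilon-Z^\delta|^2dt\le C(\bar\epsilon+\bar\epsilon^{\,2})\to0.$$
Proposition 7 now gives the required solution.

### Step 2. Integrable data, no dependence on $z$

Assume $\ell=0$ and $\Xi^M\in L^1$. Let $\theta_n=\tau\wedge\inf\{t:\bar Q_t\ge n\}$. Almost surely, $\theta_n=\tau$ for large $n$. The variable
$$\eta_n=\eta\,\mathbf 1_{\{\theta_n=\tau,\ |\eta|\le n\}}$$
is $\mathcal F_{\theta_n}$-measurable and $D$-valued. Let $(Y^n,Z^n,U^n)$ be the solution from Step 1 on $[0,\theta_n]$ with terminal value $\eta_n$.

Extend this solution by zero on $(\theta_n,\tau]$. It then solves (2) with terminal value $\eta_n$ and generator $H-\mathbf 1_{\{t>\theta_n\}}H(t,0,0)$. So, for $j\ge n$, the difference $Y^j-Y^n$ satisfies (9) with $\hat V=M$ and
$$dN=\mathbf 1_{\{t>\theta_n\}}|H(t,0,0)|dQ.$$
By dominated convergence,
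$$\Xi_n^M:=e^{M_\tau}|\eta-\eta_n|+\int_{\theta_n}^\tau e^M|H(t,0,0)|dQ\to0\quad\text{in }L^1.$$
Lemma 4(c) gives
$$e^{M_t}|Y_t^j-Y_t^n|\le\mathbb E_t\Xi_n^M,\qquad e^{M_t}|Y_t^n|\le\mathbb E_t\Xi^M.$$

The process $M$ is pathwise bounded. So (11) and Lemma 4(a) show that $(Y^n,Z^n)$ converges to some $(Y,Z)$ in the sense of (14) on $[0,\tau]$.

Apply Proposition 7 on each $[0,\theta_i]$. The resulting processes $U$ are consistent, because the equation determines $U$ from $(Y,Z)$. Since $\theta_i=\tau$ eventually, we obtain a strong solution on $[0,\tau]$, with $Y_\tau=\eta$.

The bound $e^{M_t}|Y_t|\le\mathbb E_t\Xi^M$ shows that $e^M|Y|$ is of class (D). Uniqueness in this class follows from Lemma 4(c).

### Step 3. A fixed point in $z$

Assume that $L_\tau$ is bounded and $\Xi^M\in L^1$. Let $(Y^0,Z^0)$ be the solution from Step 2 for the generator $H(t,y,0)$. Fix $q>1$, and let $\mathcal H^q$ be the Banach space of progressive $z$ with $(\int_0^\tau e^{2M}|z|^2dt)^{1/2}\in L^q$.

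For a progressive $z$ with $\int_0^\tau|z|^2dt<\infty$ a.s., put
$$dN^z=\max_{y\in\{0,Y_t^0\}}|H(t,y,z_t)-H(t,y,0)|\,dQ.$$
Call $z$ *admissible* if $\int_0^\tau e^MdN^z\in L^q$.

For admissible $z$, the generator $H(t,y,z_t)$ satisfies the hypotheses of Step 2. Let $(Y^z,Z^z)$ be its solution. The difference $Y^z-Y^0$ vanishes at $\tau$ and satisfies (9) with $\hat V=M$ and $N=N^z$. Lemma 4(c), Doob's inequality and Lemma 4(a) give
$$\sup e^M|Y^z-Y^0|\in L^q,\qquad Z^z-Z^0\in\mathcal H^q.\tag{16}$$

**Claim.** If $Z^0$ is admissible, then (2) has exactly one strong solution with $e^M|Y|$ of class (D) and $Z$ admissible. This solution is $D$-valued and satisfies (16).

Every $z\in Z^0+\mathcal H^q$ is admissible, since $dN^z\le dN^{Z^0}+\ell|z-Z^0|dt$. By (16), $z\mapsto Z^z$ maps $Z^0+\mathcal H^q$ into itself.

Take $z,z'$ in this space and $\beta>0$. Put
$$X=Y^z-Y^{z'},\qquad\hat V=M+\beta L,\qquad\Theta=\Big(\int_0^\tau e^{2\hat V}|z-z'|^2dt\Big)^{1/2}.$$
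Lemma 4(c) with weight $M$, followed by Cauchy–Schwarz, gives
$$e^{\hat V_t}|X_t|\le\mathbb E_t\int_t^\tau e^{-\beta(L_s-L_t)}\ell_s\,e^{\hat V_s}|z_s-z_s'|ds\le(2\beta)^{-1/2}\mathbb E_t\Theta.$$
Also, $X$ satisfies (9) with weight $\hat V$ and $dP=(4\beta)^{-1}|z-z'|^2dt$. Doob's inequality and Lemma 4(a) therefore give
$$\mathbb E\Big(\int_0^\tau e^{2\hat V}|Z^z-Z^{z'}|^2dt\Big)^{q/2}\le C_q\beta^{-q/2}\,\mathbb E\Theta^q.$$

For large $\beta$, the map is thus a contraction in an equivalent norm. Its fixed point gives a solution. Conversely, a solution in the stated class satisfies $Z=Z^Z$, by the uniqueness in Step 2. By (16), $Z$ lies in $Z^0+\mathcal H^q$, so it is the fixed point. This proves the claim.

### Step 4. Proof of (a)

Now let
$$\theta_n=\tau\wedge\inf\Big\{t:L_t+\int_0^t\big(|\mu|+|H(s,0,0)|\big)dQ\ge n\Big\},$$
and define $\eta_n$ as in Step 2. Again $\theta_n=\tau$ eventually.

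For the problem on $[0,\theta_n]$ with terminal value $\eta_n$, Lemma 4(c) and (a) show that $Y^0$ is bounded and $Z^0\in\mathcal H^p$. Hence $Z^0$ is admissible with $q=p$. Step 3 gives a $D$-valued solution $(Y^n,Z^n,U^n)$ with $\sup e^V|Y^n|\in L^p$.

Extend it by zero as in Step 2, and define $\Xi_n^V$ like $\Xi_n^M$. For $j\ge n$, (7), (10) and Lemma 4(b) give
$$\mathbb E\Big[\sup e^{pV}|Y^j-Y^n|^p+\Big(\int_0^\tau e^{2V}|Z^j-Z^n|^2dt\Big)^{p/2}\Big]\le C\,\mathbb E(\Xi_n^V)^p\to0.$$
As in Step 2, Proposition 7 shows that the limit is a strong solution.

Estimate (3) is Lemma 4(b) with $X=Y$, $d\Pi=\langle Y,U\rangle dQ\ge0$ and $dN=|H(t,0,0)|dQ$. Uniqueness is Lemma 4(b) applied to the difference of two solutions.

### Step 5. Proof of (b)

Choose $q\in(1,1/b)$. Let $(Y,Z)$ be either $(Y^0,Z^0)$ or any strong solution with $e^M|Y|$ of class (D).

By (11), $\sup e^M|Y|\in L^s$ for all $s<1$. Apply Lemma 4(a) with $\hat V=M+L$, $\gamma=1/2$ and $dN=|H(t,0,0)|dQ$. It gives $(\int_0^\tau e^{2M}|Z|^2dt)^{1/2}\in L^s$ for all $s<1$.

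Since $1\le2/(2-b)\le1/(1-b)$, the integral $\int_0^\tau\chi^{2/(2-b)}dt$ is bounded. By (4) and Hölder's inequality,
$$\int_0^\tau e^MdN^Z\le C\Big[\Big(\int_0^\tau g\,dt\Big)^b+\big(\sup e^M|Y^0|\big)^b+\Big(\int_0^\tau e^{2M}|Z|^2dt\Big)^{b/2}\Big]\in L^q.$$
Thus $Z^0$ is admissible, and so is the $Z$ component of every solution in the stated class. Step 3 gives existence and uniqueness. ∎

## 6. Proof of Theorem 2

Since $\xi$ is $D$-valued, Theorem 1(a) gives a solution $(Y^j,Z^j,U^j)$ on $[0,\tau\wedge j]$ with terminal value $\xi_j$. On $[0,j]$ put $X^j=e^V(Y^j-\xi)$, so that $X_j^j=0$. By Lemma 4(b), for all stopping times $\sigma\le j$,
$$|X_\sigma^j|^p\le C\,\mathbb E_\sigma\Xi^p,\qquad\mathbb E\sup|X^j|^p\le C\,\mathbb E\Xi^p.\tag{17}$$
In particular, the family $\{|X_\sigma^j|^p\}_{j,\sigma}$ is uniformly integrable. We claim that
$$\lim_{s\to\infty}\ \sup_{j\ge s}\mathbb E|X_s^j|^p=0.\tag{18}$$

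Let $dN=(e^{2V}\vartheta+e^V|H(t,\xi,\zeta)|)dQ$, so that $N_\infty<\infty$ a.s. Write $dX^j=dK+R\,dB$. The definition of $\vartheta$, (H2) and (10) give
$$-\langle X^j,dK\rangle\le(1+|X^j|)dN+\tfrac{n_p}2|R|^2dt.$$

Let $q=p\wedge2$ and $f(x)=(|x|^2+\delta^2)^{q/2}$, with $\delta>0$. The Hessian of $f$ is at least $q(q-1)(|x|^2+\delta^2)^{q/2-1}I$, and $q-1=n_p$. Hence
$$f(X^j)+q\int_0^\cdot\big(\delta^{q-2}+|X^j|^{q-1}\big)dN$$
is a local submartingale.

Let $\sigma=j\wedge\inf\{t\ge s:N_t-N_s\ge\delta^2\}$. By (17), the increments of this local submartingale on $[s,\sigma]$ are dominated by an integrable variable. Since $X_j^j=0$, we get
$$\mathbb E|X_s^j|^q\le\mathbb E\big[|X_\sigma^j|^q\mathbf 1_{\{N_\infty-N_s\ge\delta^2\}}\big]+(1+q)\delta^q+C\delta^2.$$
By uniform integrability, the first term tends to $0$ as $s\to\infty$, uniformly in $j$. Letting $\delta\to0$ proves (18) with exponent $q$. Uniform integrability then gives it with exponent $p$.

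For $j\ge n$, Lemma 4(b) on $[0,\tau\wedge n]$ gives
$$\mathbb E\Big[\sup_{t\le n}e^{pV}|Y^j-Y^n|^p+\Big(\int_0^ne^{2V}|Z^j-Z^n|^2dt\Big)^{p/2}\Big]\le C\,\mathbb E|X_n^j|^p.$$
By (18) and Proposition 7, the sequence converges on each bounded interval to a strong solution. Fatou's lemma gives (3), and (18) gives $\mathbb Ee^{pV_t}|Y_t-\xi_t|^p\to0$.

If $Y,Y'$ are two solutions in the stated class, then $e^{V_T}|Y_T-Y_T'|\to0$ in $L^p$ by dominated convergence. Lemma 4(b) on $[0,\tau\wedge T]$, with $T\to\infty$, gives uniqueness. ∎

## 7. Proof of Theorem 3

### Part (i)

Condition (H2) is immediate. The set of $(\alpha,y,u)$ with $u\in\partial(\alpha\varphi+(1-\alpha)\psi)(y)$ is closed in $(0,1)\times\mathbb R^{2m}$, and the resolvent at $x$ has norm at most $|x|$. So the resolvent is continuous in $\alpha\in(0,1)$, hence Borel on $[0,1]$. This gives (H1).

Choose $S$ in the relative interior $\operatorname{ri}D$. It suffices to prove (H3) and
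$$\partial\varphi(x)\ne\emptyset\quad\text{and}\quad\partial\psi(x)\ne\emptyset\qquad\text{for }x\in\operatorname{ri}D.\tag{19}$$
Indeed, (19) bounds $|\Gamma_t^\circ(x)|$ by a constant, and (H4) then follows from (6).

**Under (E).** Both domains have closure $D$ and relative interior $\operatorname{ri}D$. Thus (H3) is automatic. A proper convex function has subgradients on the relative interior of its domain [Ro, Theorem 23.4], which gives (19).

**Under (C).** If $0<\alpha_t<1$, then $\operatorname{dom}\Gamma_t\subset D$ and (H3) is again automatic. We treat $\alpha_t=1$; the case $\alpha_t=0$ is symmetric.

Write $F(y)=F(t,y,z)$ and fix $h>0$ with $h\mu_t<1$. Let $x\in\operatorname{dom}\varphi\cap\operatorname{dom}\psi$. Define $y$, $u\in\partial\varphi(y)$ and $y_\delta$ by
$$y+h(u-F(y))=x,\qquad y_\delta+h\big(\nabla\varphi_\delta(y_\delta)-F(y_\delta)\big)=x.$$
The map $I+h(\nabla\varphi_\delta-F)$ is strongly monotone with constant $1-h\mu_t$. Since $\nabla\varphi_\delta(y+\delta u)=u$, its value at $y+\delta u$ tends to $x$ as $\delta\to0$. Hence $y_\delta\to y$, and the equation for $y_\delta$ shows that $\nabla\varphi_\delta(y_\delta)$ stays bounded.

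By convexity and (C),
$$\psi_\delta(y_\delta)\le\psi_\delta(x)+\langle\nabla\psi_\delta(y_\delta),y_\delta-x\rangle\le\psi(x)+h|\nabla\varphi_\delta(y_\delta)||F(y_\delta)|.$$
The continuous functions $\psi_\delta$ increase to $\psi$, so $\psi(y)\le\liminf\psi_\delta(y_\delta)<\infty$. Thus $y\in\operatorname{dom}\varphi\cap\operatorname{dom}\psi$. Continuity of the resolvent gives (H3).

The same argument with $F=0$ gives $(I+h\partial\varphi)^{-1}D\subset D$ for all $h>0$. Let $x\in\operatorname{ri}D$, and let $s$ be a subgradient at $x$ of the restriction of $\varphi$ to $D$. Write $x=y+hu$ with $u\in\partial\varphi(y)$. Then $y\in D$, and
$$h|u|^2=\langle u,x-y\rangle\le\varphi(x)-\varphi(y)\le h|s||u|.$$
So $|u|\le|s|$. Letting $h\to0$ and using the closed graph gives $\partial\varphi(x)\neq\emptyset$. The same argument applies to $\psi$, which proves (19).

### Part (ii)

We claim that, for $0<\alpha<1$, every $u\in\partial(\alpha\varphi+(1-\alpha)\psi)(y)$ can be written as
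$$u=\alpha u^1+(1-\alpha)u^2,\quad u^1\in\partial\varphi(y),\quad u^2\in\partial\psi(y),\quad\alpha|u^1|+(1-\alpha)|u^2|\le C(1+|y|)(1+|u|),\tag{20}$$
where $C$ depends only on $\varphi$ and $\psi$.

**Under (E).** The relative interiors of the domains meet, so the sum rule [Ro, Theorem 23.8] gives a decomposition. Let $\pi$ be the orthogonal projection onto $\operatorname{span}D$. Replacing $u^i$ by $\pi u^i+(I-\pi)u$ preserves both the decomposition and the inclusions. As in (8),
$$r|\pi u^1|\le\langle y-a,u^1\rangle+\max_{S_0}\varphi,\qquad r|\pi u^2|\le\langle y-a,u^2\rangle+\max_{S_0}\psi.$$
Adding these with weights $\alpha$ and $1-\alpha$ gives the bound in (20).

**Under (C).** Let $y_\delta$ solve
$$y_\delta+\alpha\nabla\varphi_\delta(y_\delta)+(1-\alpha)\nabla\psi_\delta(y_\delta)=y+u.$$
Then $|y_\delta|\le|y+u|$. The two gradients have nonnegative inner product, so each is bounded. Along a subsequence, $y_\delta$ and the two gradients converge to $\bar y,u^1,u^2$, with
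$$u^1\in\partial\varphi(\bar y),\qquad u^2\in\partial\psi(\bar y),\qquad\langle u^1,u^2\rangle\ge0.$$
Uniqueness for the resolvent equation gives $\bar y=y$, and hence $u=\alpha u^1+(1-\alpha)u^2$. Both $\alpha|u^1|$ and $(1-\alpha)|u^2|$ are at most $|u|$. This proves (20).

The set of $(\alpha,y,u,u^1,u^2)$ satisfying (20) is closed in $(0,1)\times\mathbb R^{4m}$. By the Kuratowski–Ryll-Nardzewski selection theorem, $(u^1,u^2)$ can be chosen as a Borel function of $(\alpha,y,u)$. Evaluate this function at $(\alpha_t,Y_t,U_t)$. Put $(U^1,U^2)=(U,0)$ on $\{\alpha=1\}$ and $(U^1,U^2)=(0,U)$ on $\{\alpha=0\}$. The bound in (20) gives the stated integrability.

### Part (iii)

The hypotheses of [MR21] include (C) and imply $\eta\in D$. They also imply (6). For the negative parts of the coefficients, note that $\mu^F_t\ge-2\sup_{|y|\le1}|F(t,y,0)|$, and likewise for $G$.

Hypothesis (i) of their Theorem 5.5 is $\Xi^V\in L^p$. Hypotheses (ii) and (iii) of their Theorem 5.6, together with (6), imply (5) with $\vartheta_t=\Psi_t(\xi_t)$. So in each case our strong solution exists.

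We check the three requirements in their definition of an $L^p$-variational solution.

- **Moment bounds.** These follow from (3) and $0\le\Psi_t(Y_t)\le\langle Y_t,U_t\rangle$.
- **Terminal condition.** This is immediate on a deterministic horizon. On a random horizon it follows from Theorem 2 and from $\int_0^\tau e^{2V}(|Z|^2+|\zeta|^2)dt<\infty$. The bound on $\zeta$ is part of their hypothesis (ii).
- **Variational inequalities.** For a test semimartingale $X$, apply Itô's formula to $(|X-Y|^2+\delta)^{q/2}$ and use $\langle X-Y,U\rangle\le\Psi_t(X)-\Psi_t(Y)$. This is the computation at the beginning of [MR21, §3], and it needs only pathwise integrability of $U$.

Variational solutions are unique [MR21, Theorem 4.1]. Hence the variational solution equals our strong solution. ∎
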